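\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Local complements for foliated surfaces]{A short proof of the boundedness of local complements for foliated surfaces}
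\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Meng and Xie proved that $\epsilon$-lc foliated surface germs with coefficients in a DCC set have bounded $(\epsilon,N)$-complements. We give a direct proof. It uses neither the resolution nor the classification of foliation singularities, and it does not assume the boundedness of complements for usual pairs. In rank one, the theorem comes down to rounding a single linear inequality.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\Cc$ throughout.

Shokurov introduced complements in his work on threefold flips \cite{Sho92}. For usual surface pairs with DCC coefficients, the boundedness of $(\epsilon,N)$-complements is a theorem of G.~Chen and Han \cite{CH21}. Liu, Meng and Xie \cite{LMX24} extended its local form to foliations. For unbounded complements of Fano foliations, see \cite{CJV24}.

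\smallskip

\noindent\textbf{Boundedness of local complements}. Our aim is a short proof of the following result.

\begin{thm}[{\cite[Theorem 1.1]{LMX24}}]\label{thm: main}
Fix a real number $\epsilon\geq 0$ and a DCC set $\Gamma\subset[0,1]$. There is a positive integer $N=N(\epsilon,\Gamma)$ with the following property.

For every $\epsilon$-lc foliated surface germ $(X\ni x,\Ff,B)$ with $B\in\Gamma$, there is a divisor $B^+$ such that $(X\ni x,\Ff,B^+)$ is $\epsilon$-lc, $N(K_\Ff+B^+)$ is Cartier near $x$, and
$$NB^+\geq N\lfloor B\rfloor+\lfloor(N+1)\{B\}\rfloor.$$
When $\bar\Gamma\subset\Qq$, one can also arrange that $B^+\geq B$.
\end{thm}

The proof in \cite{LMX24} first classifies numerically lc foliated surface singularities, building on \cite{McQ08,Che23}. It then adds a possibly transcendental leaf to the boundary, applies an analytic version of \cite[Theorem 1.1]{CH21} to the resulting pair, and makes the complement algebraic.

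\smallskip

\noindent\textbf{Germs of rank one}. We replace these steps by the next statement, which we prove by computing with a vector field that generates the foliation on the index one cover.

\begin{thm}\label{thm: rank one}
Let $(X\ni x,\Ff,B)$ be an lc foliated surface germ, with $x$ closed and $\rk\Ff=1$. Then $K_\Ff$ is $\Qq$-Cartier at $x$, say of index $r$, and one of the following holds.
\begin{enumerate}
\item $B=0$ near $x$ and $r\leq 2$.
\item $X$ is $\Qq$-factorial at $x$. To each prime divisor $D\ni x$ one can attach $d(D)\in\Zz_{>0}\cup\{\infty\}$, with $d(S)=1$ for some prime divisor $S$, so that the linear extension of $d$ has these properties for every $\Rr$-divisor $\Delta\geq0$:
\begin{enumerate}
\item for $\delta\geq 0$, the germ $(X\ni x,\Ff,\Delta)$ is $\delta$-lc if and only if $d(\Delta)+r\delta\leq 1$;
\item if $N$ is a positive integer, $N\Delta$ is integral and $N(1-d(\Delta))\in r\Zz$, then $N(K_\Ff+\Delta)$ is Cartier near $x$.
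\end{enumerate}
\end{enumerate}
\end{thm}

In case (1) the germ is its own complement. In case (2) we round the coefficients of $B$ and add a multiple of $S$.

Theorem \ref{thm: main} also allows $\Ff=T_X$, where it is the local case of \cite[Theorem 1.1]{CH21}. We prove this case too, in Subsection \ref{subsec: rank two}. A reader interested only in rank one, which is the case treated in \cite{LMX24}, can stop before that subsection.

\smallskip

\noindent\textbf{Earlier ideas used here}. The content of Theorem \ref{thm: rank one} can be extracted from \cite{LMX24}, so what we offer is its proof. The division into singular and non-singular generators, and the non-nilpotence of the linear part at an lc point, are due to McQuillan and McQuillan--Panazzolo \cite{McQ08}, \cite[Facts I.ii.4 and III.i.1]{MP13}; see also \cite[Section 2]{ST26}. We reprove what we need. Proposition \ref{prop: klt} rests on logarithmic forms of the index formulas in \cite[Chapter 2]{Bru15}, and the derivations in Proposition \ref{prop: singular} are Chevalley's replicas of the semisimple part of a vector field. Diophantine and $\Qq$-linear perturbations of coefficients appear in \cite{HLS19,CH21,CGN21}. In rank two we adapt Kawakita's weighted blow-up argument \cite{Kaw17}. We also use limits of subgroups of a torus and a reduction to cyclic groups, ideas that go back to \cite{Law91,Bor97}.

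\smallskip

\noindent\textit{Sketch of the paper}. Section \ref{sec: prelim} fixes notation and proves two elementary lemmas. Theorem \ref{thm: rank one} is proved in Section \ref{sec: surfaces} and Theorem \ref{thm: main} in Section \ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

We use the basic theory of usual surface pairs as in \cite{KM98,Kol13}.

\subsection{Foliations}

\begin{defn}
A \emph{foliated surface germ} $(X\ni x,\Ff,B)$ is given by a normal quasi-projective surface $X$, a point $x$ (not necessarily closed), a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket, and an $\Rr$-divisor $B\geq0$ such that $K_\Ff+B$ is $\Rr$-Cartier near $x$. Here $\Oo_X(-K_\Ff)\cong\det\Ff$. We shrink $X$ freely, so every component of $B$ contains $x$. The notation $B\in\Gamma$ means that the coefficients of $B$ lie in $\Gamma$.

Let $h\colon Y\to X$ be a birational morphism from a normal surface, $\Ff_Y$ the induced foliation, and $E\subset Y$ a prime divisor. Put $\iota(E)=0$ if $E$ is $\Ff_Y$-invariant and $\iota(E)=1$ otherwise. The \emph{log discrepancy} of $E$ is
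$$A(E,\Ff,B):=\iota(E)+\operatorname{mult}_E\bigl(K_{\Ff_Y}-h^*(K_\Ff+B)\bigr).$$
The germ is \emph{$\epsilon$-lc} if $A(E,\Ff,B)\geq\epsilon$ for every $E$ over $x$, that is, with center $\bar x$. It is \emph{lc} if it is $0$-lc.
\end{defn}

A \emph{valuation} at a closed point $x$ always means a positive rational multiple $\nu$ of some $\ord_E$ with $E$ over $x$. This class is stable under restriction and extension along finite covers. If $\Delta\geq0$ is $\Rr$-Cartier and $x\in\Supp\Delta$, then $\nu(\Delta)>0$. For a non-zero $\Cc$-derivation $v$ of $\Cc(X)$ we set
$$\nu(v):=\inf_{g\in\Cc(X)^*}\nu\bigl(v(g)/g\bigr).$$

\begin{lem}\label{lem: order}
Let $\nu$ be a positive multiple of $\ord_E$.
\begin{enumerate}
\item If $\nu(y)\neq0$, $\nu(z)=0$ and $z|_E$ is not constant, then $\nu(v)=\min\{\nu(v(y)/y),\nu(v(z)/z)\}$. In particular, $\nu(v)$ is unchanged when $\nu$ and $v$ are extended to a finite extension of $\Cc(X)$.
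\item Suppose that $\rk\Ff=1$ and that $v$ is a rational section of $\Ff$ with divisor $D_v$. Then
$$A(E,\Ff,B)=-\ord_E(v)-\ord_E(B-D_v).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) At the generic point of $E$, the forms $dy/y$ and $dz/z$ are a basis of $\Omega^1_Y(\log E)$: the first has non-zero residue, and the second is regular and restricts to a non-zero form on $E$. This module contains every $dg/g$.

(2) Let $v_0$ generate $\Ff_Y$ at the generic point of $E$. By (1), with $y$ an equation of $E$, we have $\ord_E(v_0)=-\iota(E)$. So $v$ has order $\ord_E(v)+\iota(E)$ along $E$ as a section of $\Ff_Y$. Now take for $K_\Ff$ and $K_{\Ff_Y}$ the negatives of the divisors of $v$.
\end{proof}

\subsection{Complements}

A divisor $B^+$ with the three properties in Theorem \ref{thm: main} is an \emph{$(\epsilon,N)$-complement}. It is \emph{monotonic} if $B^+\geq B$. The next lemma supplies the candidates for $N$.

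\begin{lem}\label{lem: rounding}
Let $V\subset\Rr$ be the $\Qq$-span of $\bar\Gamma\cup\{1,\epsilon\}$. There are positive integers $N_j$ and $\Qq$-linear maps $\lambda_j\colon V\to\Qq$, for $j\geq1$, with $\lambda_j(1)=1$ and $\lambda_j(\epsilon)\geq\epsilon$, such that for any fixed $\beta\in V$ and $k\in\Zz_{>0}$ the following hold for $j\gg0$.
\begin{enumerate}
\item $N_j\lambda_j(\beta)\in k\Zz$.
\item If $\beta\geq0$, then $\lambda_j(\beta)\geq0$.
\item If $\beta\in[0,1]$, then $N_j\lambda_j(\beta)\geq N_j\lfloor b\rfloor+\lfloor(N_j+1)\{b\}\rfloor$ for all $b\in[0,\beta]$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\bar\Gamma$ satisfies the DCC, so it is countable. Choose a basis $1=e_0,e_1,\dots$ of $V$, with $e_1=\epsilon$ if $\epsilon\notin\Qq$. By Kronecker's approximation theorem there is a positive integer $m_j$ with $\lceil m_je_i\rceil-m_je_i<1/(j\cdot j!)$ for all $i\leq j$. Put $N_j:=j!\,m_j$ and $\lambda_j(e_i):=\lceil m_je_i\rceil/m_j$ for all $i$. Then $\lambda_j(\epsilon)\geq\epsilon$, (1) holds, and $N_j(\lambda_j(\beta)-\beta)\to0$, which gives (2). Part (3) is clear for $\beta=1$. For $\beta<1$ it follows from (1) and
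$$(N_j+1)b\leq N_j\lambda_j(\beta)+\beta+o(1)<N_j\lambda_j(\beta)+1.$$
\end{proof}

\section{Foliations on surfaces}\label{sec: surfaces}

In this section $(X\ni x,\Ff,B)$ is an lc foliated surface germ, $x$ is closed, and $X\setminus\{x\}$ is smooth.

\subsection{Germs with non-zero boundary}

\begin{prop}\label{prop: klt}
If $\rk\Ff\geq1$ and $x\in\Supp B$, then $X$ is klt and $\Qq$-factorial.
\end{prop}

\begin{proof}
Take a log resolution of $X$ and run the usual minimal model program over $X$, with the reduced exceptional divisor as boundary. We get $h\colon Y\to X$ with reduced exceptional divisor $E=\sum E_i$ over $x$, such that $Y$ is $\Qq$-factorial, $(Y,E)$ is dlt, and $K_Y+E$ is $h$-nef. We must show that $E=0$.

We claim that $L:=K_{\Ff_Y}+\sum\iota(E_i)E_i$ is $h$-nef. In rank two $L=K_Y+E$, so let the rank be one. A dlt surface pair with reduced boundary is, locally analytically, the quotient of an snc pair by a finite group acting freely in codimension one. Let $C$ be a component of $E$. On these snc charts there is a canonical exact sequence
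$$0\to\Oo_C\to T_Y(-\log E)|_C\to\Oo_C(-K_Y-E)\to0,$$
in which $1\mapsto y\partial_y$ for a local equation $y$ of $C$. On the charts, $\Oo(-L)=\Ff_Y\cap T_Y(-\log E)$ is saturated in $T_Y(-\log E)$, so its inclusion does not vanish identically along $C$. Hence $\Oo_C(-L)$ maps non-trivially to $\Oo_C(-K_Y-E)$ or to $\Oo_C$. A sufficiently divisible tensor power of this map descends to a non-zero map of line bundles on $C$. Thus $L\cdot C\geq(K_Y+E)\cdot C$ or $L\cdot C\geq0$, and the claim follows.

Let $B_Y$ be the strict transform of $B$. Then
$$L+B_Y=h^*(K_\Ff+B)+\sum A(E_i,\Ff,B)E_i.$$
The last sum is effective, exceptional and $h$-nef, so it is zero by negative definiteness. Therefore $B_Y\cdot E=-L\cdot E\leq0$, and $B_Y$ is disjoint from $E$. But $B_Y$ meets $h^{-1}(x)$, which equals $E$ if $E\neq0$. So $E=0$.
\end{proof}

\subsection{The index one cover}

For the rest of the section $\rk\Ff=1$. The divisor $K_\Ff$ is $\Qq$-Cartier, by assumption if $B=0$ and by Proposition \ref{prop: klt} otherwise. Let $r$ be its index and $\pi\colon(X'\ni x')\to(X\ni x)$ its index one cover. This cover is \'etale over $X\setminus\{x\}$, and its group $\langle\sigma\rangle$ is cyclic of order $r$. Let $(\Oo,\mm)$ be the local ring at $x'$. Its completion $\hat\Oo$ is a normal domain.

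The induced foliation on $X'$ is generated by a derivation $v$ of $\Oo$, which we choose to be an eigenvector for $\sigma$:
$$v\circ\sigma=\zeta\,\sigma\circ v.$$
If $\zeta^k=1$, then $v^{\otimes k}$ descends and trivializes $\Oo_X(-kK_\Ff)$. So $\zeta$ is a primitive $r$-th root of unity.

Let $\Delta$ be $\Rr$-Cartier and let $\nu$ be an extension of $\ord_E$ to $\Cc(X')$. A rational section of $\Ff$ pulls back to $gv$ for some $g\in\Cc(X')$, and its divisor pulls back to $\Div(g)$. So Lemma \ref{lem: order} gives
\begin{equation}\label{eq: A}
A(E,\Ff,\Delta)=-\nu(v)-\nu(\pi^*\Delta).
\end{equation}
In particular, $\nu(v)+\nu(\pi^*B)\leq0$ for every valuation $\nu$ at $x'$. Theorem \ref{thm: rank one} follows from the next two propositions.

\begin{prop}\label{prop: singular}
If $v(\mm)\subset\mm$, then $B=0$ and $r\leq2$.
\end{prop}

\begin{proof}
\textbf{Step 1}. Let $I=(f_0,\dots,f_m)$ be an $\mm$-primary ideal, $E'$ an exceptional curve of its normalized blow-up, and $\nu=\ord_{E'}$. We may assume that $\nu(f_0)=\nu(I)$. The map $(f_0:\dots:f_m)\colon E'\to\mathbb P^m$ is finite, so some $z=f_i/f_0$ restricts to a non-constant function on $E'$. Then $\nu(f_i)=\nu(I)$ and $v(z)/z=v(f_i)/f_i-v(f_0)/f_0$. Lemma \ref{lem: order}(1), with $y=f_0$, gives
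\begin{equation}\label{eq: rees}
\nu(v)\geq\min_{f\in I}\nu(v(f))-\nu(I).
\end{equation}
For $I=\mm$ we get $\nu(v)\geq0$. Hence $\nu(\pi^*B)=0$, and so $B=0$.

\medskip

\noindent\textbf{Step 2}. We show that $v$ is not nilpotent on $\mm/\mm^2$. Otherwise $\mm$ has generators $x_1,\dots,x_n$ with $v(x_i)\in\sum_{k>i}\Cc x_k+\mm^2$. Give $x_i$ the weight $n+i$, and let $I_k$ be the ideal generated by the monomials of weight at least $k$. Since $\mm^2\subset I_{2n+2}$, we have $v(x_i)\in I_{n+i+1}$. Also $v(\Oo)\subset\mm=I_1$. By the Leibniz rule, $v(I_k)\subset I_{k+1}$.

Take $k>0$ divisible by all the weights, and take $\nu$ as in Step 1 for $I=I_k$. As $x_i^{k/(n+i)}\in I_k$, we have $\nu(x_i)\geq\frac{n+i}{k}\nu(I_k)$, whence $\nu(I_{k+1})\geq\frac{k+1}{k}\nu(I_k)$. Now \eqref{eq: rees} gives $\nu(v)>0$, a contradiction.

\medskip

\noindent\textbf{Step 3}. The generalized eigenspaces of $v$ make each $\Oo/\mm^k$ an algebra graded by $(\Cc,+)$, compatibly as $k$ varies. Say that an element of $\hat\Oo$ has degree $\alpha$ if all its images do. For a $\Qq$-linear map $\varphi\colon\Cc\to\Cc$, multiplication by $\varphi(\alpha)$ in degree $\alpha$ is a derivation of each $\Oo/\mm^k$. In the limit we get a continuous derivation $D_\varphi$ of $\hat\Oo$.

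By Step 2 there is $0\neq f\in\mm\hat\Oo$ of some degree $\alpha\neq0$. Then $\sigma^if$ has degree $\zeta^i\alpha$. Suppose that $r\geq3$. Then $\alpha$ and $\zeta\alpha$ are linearly independent over $\Qq$, so among the $D_\varphi$ there are $D_1,D_2$ with
$$D_1f=f,\qquad D_2f=0,\qquad D_2(\sigma f)=\sigma f.$$
The non-zero element $u:=\prod_{i=0}^{r-1}\sigma^if$ has degree $\alpha\sum_i\zeta^i=0$, so $D_1u=D_2u=0$. Extend $u$ to a system of parameters $u,w$. The domain $\hat\Oo$ is finite over $\Cc[[u,w]]$, so a continuous derivation that kills $u$ and $w$ is zero. Hence $(D_2w)D_1-(D_1w)D_2=0$. Applying this to $f$ gives $D_2w=0$, and therefore $D_2=0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop: regular}
If $v(\mm)\not\subset\mm$, then case (2) of Theorem \ref{thm: rank one} holds.
\end{prop}

\begin{proof}
Choose a $\sigma$-eigenfunction $s\in\mm$ such that $v(s)$ is a unit. This unit is an eigenfunction, hence invariant. Dividing $v$ by it, we may assume that $v(s)=1$, and then $\sigma s=\zeta s$. The vector field $sv$ is invariant, so it descends to a section of $\Ff$. Its divisor $S$ satisfies $K_\Ff\sim-S$ and $\pi^*S=\Div(s)$.

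Zariski's lemma \cite[Lemma 4]{Zar65} says that a complete local $\Qq$-algebra with a derivation $v$ such that $v(s)=1$, for some $s$ in the maximal ideal, equals $(\ker v)[[s]]$. For $\hat\Oo$, the ring $\ker v$ is normal, one-dimensional and $\sigma$-stable. Thus
$$\hat\Oo=\Cc[[s,t]],\qquad v=\partial_s,\qquad\sigma t=\zeta^qt$$
for suitable $t$ and $q$. So $X'$ is smooth and $X$ is $\Qq$-factorial. For a prime divisor $D\ni x$, choose an eigenfunction $g_D\in\Oo$ defining $\pi^*D$, and put
$$d(D):=\ord_sg_D(s,0).$$
Then $d(S)=1$. If $d(D)<\infty$, then $v^{d(D)}(g_D)$ is a unit and $\sigma g_D=\zeta^{d(D)}g_D$.

(a) Suppose that $(X\ni x,\Ff,\Delta)$ is $\delta$-lc. For $k>0$ with $k\equiv q\pmod r$, let $\nu_k$ be the monomial valuation with $\nu_k(s)=1/r$ and $\nu_k(t)=k/r$. It depends only on a finite jet of $t$, so it comes from a weighted blow-up of $X'$. It takes integer values on invariant functions and $\nu_k(s^r)=1$, so it extends some $\ord_E$. Clearly $\nu_k(v)=-1/r$, and $r\nu_k(g_D)\to d(D)$ as $k\to\infty$. By \eqref{eq: A}, $r\delta\leq1-d(\Delta)$.

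Conversely, suppose that $d(\Delta)+r\delta\leq1$. Let $\nu$ extend $\ord_E$ for some $E$ over $x$, and put $a:=-\nu(v)$. By definition, applying $v$ lowers $\nu$ by at most $a$. Since $v(s)$ and $v^{d(D)}(g_D)$ are units, we get $\nu(s)\leq a$ and $\nu(g_D)\leq a\,d(D)$ for each component $D$ of $\Delta$. Also $\nu(s)\geq1/r$, because $s^r$ is a function on $X$ vanishing at $x$. By \eqref{eq: A},
$$A(E,\Ff,\Delta)\geq a(1-d(\Delta))\geq\delta.$$

(b) The divisor $\pi^*(N\Delta-NS)$ is defined by an eigenfunction with eigenvalue $\zeta^{Nd(\Delta)-N}=1$. This function descends to $X$, so $N(K_\Ff+\Delta)\sim N\Delta-NS\sim0$ near $x$.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

\subsection{A sequence of counterexamples}\label{subsec: reduction}

Take $V,N_j,\lambda_j$ from Lemma \ref{lem: rounding}. If Theorem \ref{thm: main} is false, then for each $j$ there is a germ $(X_j\ni x_j,\Ff_j,B_j)$ for which its conclusion fails with $N=N_j$. We pass to subsequences freely, without renumbering.

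If $B_j=0$ and $12K_{\Ff_j}$ is Cartier at $x_j$, then $B^+=0$ works for $j\gg0$, since $12\mid N_j$. This disposes of the following cases.
\begin{itemize}
\item $x_j$ is the generic point of $X_j$.
\item $\rk\Ff_j=0$. Here $K_{\Ff_j}=0$ and $A(E,\Ff_j,B_j)=-\ord_E(B_j)$, so $B_j=0$.
\item The germ is as in Theorem \ref{thm: rank one}(1).
\item $\Ff_j=T_{X_j}$ and $X_j$ is not klt at $x_j$. Here $B_j=0$ by Proposition \ref{prop: klt}, and it is classical that an lc surface singularity which is not klt has index $1,2,3,4$ or $6$ (\cite{Sho92}; see also \cite{Fuj01}).
\end{itemize}
Three cases remain: $x_j$ has codimension one; the germ is as in Theorem \ref{thm: rank one}(2); or $\Ff_j=T_{X_j}$ and $x_j$ is a closed klt point, hence a quotient singularity. We may assume that the same case occurs for all $j$. The coefficients of $B_j$ have sum at most $1$ in the first two cases. In the third their sum is at most $2$, as one sees by blowing up the origin of the smooth cover. Since $\Gamma$ satisfies the DCC, we may therefore assume that
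$$B_j=\sum_{i=1}^lb_{ij}B_{ij},$$
where $l$ is fixed, the $B_{ij}$ are distinct prime divisors, and $b_{ij}>0$ is non-decreasing in $j$ with limit $\beta_i\in\bar\Gamma$. Put
$$B_j':=\sum_{i=1}^l\lambda_j(\beta_i)B_{ij}.$$
For $j\gg0$ the coefficients of $B'_j$ lie in $[0,1]$, the divisor $N_jB_j'$ is integral, and $N_jB_j'\geq N_j\lfloor B_j\rfloor+\lfloor(N_j+1)\{B_j\}\rfloor$. If $\bar\Gamma\subset\Qq$, then $\lambda_j(\beta_i)=\beta_i$, so $B_j'\geq B_j$. We thus reach a contradiction once we find, for arbitrarily large $j$, a divisor $B_j^+$ such that
\begin{equation}\label{eq: goal}
B_j^+\geq B_j',\qquad(X_j\ni x_j,\Ff_j,B_j^+)\text{ is $\epsilon$-lc},\qquad N_j(K_{\Ff_j}+B_j^+)\text{ is Cartier}.
\end{equation}

If $x_j$ has codimension one, take $B_j^+=B_j'$. Indeed, $X_j$ is regular at $x_j$, and $\bar x_j$ is the only divisor over $x_j$. We may assume that $\iota=\iota(\bar x_j)$ is constant. Then $\iota-\sum\beta_i\geq\epsilon$, so $\iota-\sum\lambda_j(\beta_i)\geq\lambda_j(\epsilon)\geq\epsilon$ for $j\gg0$.

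\subsection{Rank one}

Let $r_j$, $d$ and $S_j$ be as in Theorem \ref{thm: rank one}(2). Then
$$\sum_ib_{ij}\,d(B_{ij})+r_j\epsilon\leq1.$$
So we may assume that $d_i:=d(B_{ij})$ and the product $r_j\epsilon$ do not depend on $j$. Then $\beta_0:=1-r_j\epsilon-\sum_{i=1}^l d_i\beta_i$ is a fixed non-negative element of $V$. Put
$$B_j^+:=B_j'+\lambda_j(\beta_0)S_j.$$
For $j\gg0$ we have $B_j^+\geq B_j'$, and both $N_jB_j^+$ and $N_j\lambda_j(\epsilon)$ are integral. By linearity, $1-d(B_j^+)=r_j\lambda_j(\epsilon)\geq r_j\epsilon$. So \eqref{eq: goal} follows from (a) and (b) of Theorem \ref{thm: rank one}(2). This proves Theorem \ref{thm: main} for $\Ff\neq T_X$.

\subsection{Rank two}\label{subsec: rank two}

Let $R$ be the ring of holomorphic germs at $0\in\Cc^2$. For a valuation $\nu=c\ord_E$ at $0$, put $A(\nu):=cA(E,T_{\Cc^2},0)$. The monomial valuation with weights $w\in\Qq^2_{>0}$ has $A=w\cdot\one$, where $\one=(1,1)$. For a finite group $H\subset\mathrm{GL}_2(\Cc)$, call $\nu$ \emph{$H$-integral} if it takes integer values on $R^H\setminus\{0\}$. Let $\chi$ denote the character by which $H$ acts on the standard $2$-form $\omega$.

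Analytically $X_j=\Cc^2/G_j$, where $G_j\subset\mathrm{GL}_2(\Cc)$ is finite and acts freely outside $0$. Let $g_{ij}\in R$ be a semi-invariant equation of the preimage of $B_{ij}$. The $G_j$-integral valuations are exactly the extensions of positive integer multiples of the $\ord_E$ with $E$ over $x_j$. By the ramification formula, the $\epsilon$-lc condition reads
\begin{equation}\label{eq: elc}
A(\nu)-\sum_ib_{ij}\nu(g_{ij})\geq\epsilon\quad\text{for all $G_j$-integral }\nu.
\end{equation}
For a subgroup $H\subset G_j$ and $N\in\{N_j,N_j/12\}$, with $j\gg0$, let $\Mm(H,N)$ be the space of those $f\in R$ that transform under $H$ by $\chi^N$ and are divisible by $\prod_ig_{ij}^{N\lambda_j(\beta_i)}$. Call $f\in\Mm(H,N)$ \emph{good for $\nu$} if
$$A(\nu)-\nu(f)/N\geq\epsilon.$$
The complement will be the image of $\frac1{N_j}\Div(f)$ for a general $f\in\Mm(G_j,N_j)$. We begin with an equivariant form of the argument of \cite{Kaw17}.

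\begin{lem}\label{lem: monomial}
Let $H\subset\mathrm{GL}_2(\Cc)$ be finite abelian and let $\nu$ be a valuation at $0$. There are semi-invariant coordinates $s,t$ such that the monomial valuation $\mu$ with weights $(\nu(s),\nu(t))$ has this property: for every $H$-invariant $\Qq$-divisor $\Delta\geq0$ with $\mu(\Delta)\leq A(\mu)$,
$$A(\nu)-\nu(\Delta)\geq A(\mu)-\mu(\Delta).$$
\end{lem}

\begin{proof}
All coordinates satisfy $\nu(s)+\nu(t)\leq A(\nu)$, and $\nu$ is discrete. So we can choose semi-invariant coordinates maximizing $\nu(s)+\nu(t)$. Write $(\nu(s),\nu(t))=c(p,q)$ with $p,q$ coprime positive integers. Let $W$ be the weighted blow-up with weights $(p,q)$ and $F$ its exceptional curve, so that $\mu=c\ord_F$. The function $z=t^p/s^q$ is a coordinate on $F$, and $\nu(z)=0$. Thus either $\nu=\mu$, and we are done, or the center of $\nu$ is a point $P\in F$ given by $z=z_0\in\Cc^*$. In the latter case $W$ is smooth at $P$ and $\nu(F)=c$. The strict transform $\Delta_W$ satisfies
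$$\Delta_W\cdot F=\frac{\ord_F(\Delta)}{pq}\leq\frac1p+\frac1q.$$
Hence $(\Delta_W\cdot F)_P\leq1$ if $p,q\geq2$, and also if $H$ moves $P$. One of these must hold. Otherwise, say, $p=1$ and $z$ is invariant. Then $s,\,t-z_0s^q$ are semi-invariant coordinates with $\nu(t-z_0s^q)>\nu(t)$, contrary to our choice.

By inversion of adjunction, $(W,F+\Delta_W)$ is lc at $P$. Finally, $A(\nu)-\nu(\Delta)$ is the sum of $A(\mu)-\mu(\Delta)$ and the log discrepancy of $\nu$ for this pair.
\end{proof}

\begin{prop}\label{prop: abelian}
Let $H_j\subset G_j$ be abelian subgroups, and take either $N=N_j$ for all $j$ or $N=N_j/12$ for all $j$. For $j\gg0$, every $H_j$-integral valuation has a good element in $\Mm(H_j,N)$.
\end{prop}

\begin{proof}
Suppose that along a subsequence some $H_j$-integral $\nu_j$ has no good element. Take coordinates $s,t$ (depending on $j$) and a monomial valuation $\mu_j$, with weights $w_j$, from Lemma \ref{lem: monomial}. By that lemma, applied to $\Delta=\frac1N\Div(f)$, it suffices to find $f$ that is good for $\mu_j$.

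Let $M_j\subset\Zz^2$ be the lattice of exponents of the $H_j$-invariant Laurent monomials in $s,t$. Then $w_j\cdot M_j\subset\Zz$. Let $Q_{ij}\subset\Zz_{\geq0}^2$ be the set of exponents occurring in $g_{ij}$. By a diagonal argument we may assume that $M_j\to M$ and $Q_{ij}\to Q_i$, meaning that the sets agree in any given bounded region for $j\gg0$. Then $M$ is a group, and $Q_i\neq\emptyset$ because $b_{ij}\operatorname{mult}_0(g_{ij})\leq2$. Let $P_i$ be the finite set of minimal elements of $Q_i$ for the componentwise order. For $j\gg0$ we have $M\subset M_j$ and $P_i\subset Q_{ij}$. Define
$$\Phi(w):=w\cdot\one-\sum_i\beta_i\min_{p\in P_i}w\cdot p\qquad(w\in\Rr^2_{\geq0}).$$
We claim that
\begin{equation}\label{eq: limit}
\Phi(w)\geq\epsilon\quad\text{for all $w\in\Rr_{>0}^2$ with }w\cdot M\subset\Zz.
\end{equation}
Indeed, we may assume that the annihilators $M_j^\perp\subset\Rr^2/\Zz^2$ converge, in the Hausdorff metric, to a closed subgroup $T$. A character $m\in\Zz^2$ that kills $T$ maps $M_j^\perp$ into a small neighborhood of $0\in\Rr/\Zz$ for $j\gg0$. The image is a group, so it is zero. Thus $m\in M_j$ for $j\gg0$, and $m\in M$. By duality, $M^\perp\subset T$. So $w$ is a limit of positive vectors $w_j'$ with $w_j'\cdot M_j\subset\Zz$. The monomial valuation with weights $w_j'$ is $H_j$-integral, hence $G_j$-integral. Applying \eqref{eq: elc} to it and letting $j\to\infty$ gives \eqref{eq: limit}, since only a bounded set of exponents matters for the minima.

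In particular \eqref{eq: limit} holds on $\Zz_{>0}^2$, so $\Phi\geq0$ everywhere by homogeneity and continuity. Put $n_i:=N\lambda_j(\beta_i)$.

\medskip

\noindent\textbf{Case 1}. $M$ has rank two. Then $|H_j|=[\Zz^2:M_j]$ divides $[\Zz^2:M]$, which divides $N$ and all $n_i$ for $j\gg0$. So $f:=\prod g_{ij}^{n_i}$ lies in $\Mm(H_j,N)$.

The vector $w_j$ lies in the dual lattice $M^*\subset\Qq^2$. Divide $\Rr_{\geq0}^2$ into finitely many rational cones on which $\Phi$ is linear, none containing both axes. In each cone choose finitely many generators of the monoid of points of $M^*$. Then $w_j$ is a sum of generators from one cone, and at least one summand lies in $\Rr^2_{>0}$. By \eqref{eq: limit} and Lemma \ref{lem: rounding}(2), for $j\gg0$ we have $\lambda_j(\Phi(w))\geq0$ for all generators $w$, and $\lambda_j(\Phi(w))\geq\lambda_j(\epsilon)$ for those in $\Rr^2_{>0}$. Therefore
$$A(\mu_j)-\mu_j(f)/N\geq\lambda_j(\Phi(w_j))\geq\lambda_j(\epsilon)\geq\epsilon.$$

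\medskip

\noindent\textbf{Case 2}. $M$ has rank at most one. There is $u\in M$ such that
\begin{equation}\label{eq: u}
\Phi(w)\geq\epsilon\,w\cdot u\ \text{ for all }w\in\Rr^2_{\geq0},\qquad\lambda_j(\epsilon)\,w_j\cdot u\geq\epsilon\ \text{ for }j\gg0.
\end{equation}
If $\epsilon=0$, take $u=0$. If $\epsilon>0$, no $w\in\Rr^2_{>0}$ is orthogonal to $M$, as its small multiples would violate \eqref{eq: limit}. So $M=\Zz u$ with $0\neq u\in\Zz^2_{\geq0}$. The first inequality follows from \eqref{eq: limit} by scaling $w$ so that $w\cdot u=1$, and by continuity. The second holds because $w_j\cdot u$ is a positive integer.

By convex separation, the first inequality says that $\one-\epsilon u\in\sum\beta_i\operatorname{conv}(P_i)+\Rr_{\geq0}^2$. In other words, the linear system
$$\one-\epsilon u=(c_1,c_2)+\sum_i\sum_{p\in P_i}\beta_{ip}\,p,\qquad\sum_{p\in P_i}\beta_{ip}=\beta_i$$
has a solution with $c_1,c_2,\beta_{ip}\geq0$. Its matrix is integral and its constant terms lie in $V$, so a vertex of the polytope of such solutions has coordinates in $V$. Fix a vertex and apply $N\lambda_j$. For $j\gg0$ we obtain non-negative integers $k_1,k_2,n_{ip}$ with
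$$N\one-N\lambda_j(\epsilon)u=(k_1,k_2)+\sum_{i,p}n_{ip}\,p,\qquad\sum_pn_{ip}=n_i.$$
Put $f:=s^{k_1}t^{k_2}\prod g_{ij}^{n_i}$. Each $g_{ij}$ has the same character as any monomial occurring in it, $st$ has character $\chi$, and $N\lambda_j(\epsilon)u\in M_j$. So $f\in\Mm(H_j,N)$. Moreover $\mu_j(g_{ij})\leq w_j\cdot p$ for all $p\in P_i$, so \eqref{eq: u} gives
$$\mu_j(f)/N\leq w_j\cdot\one-\lambda_j(\epsilon)\,w_j\cdot u\leq A(\mu_j)-\epsilon.$$
In both cases $f$ is good for $\mu_j$, a contradiction.
\end{proof}

\begin{lem}\label{lem: all groups}
For $j\gg0$, every $G_j$-integral valuation has a good element in $\Mm(G_j,N_j)$.
\end{lem}

\begin{proof}
Suppose that along a subsequence some $G_j$-integral $\nu_j$ has none. By Proposition \ref{prop: abelian} we may assume that no $G_j$ is abelian. Let $Z_j\subset G_j$ be the subgroup of scalars. Then $G_j/Z_j\subset\mathrm{PGL}_2(\Cc)$ is not cyclic, so it is dihedral, $A_4$, $S_4$ or $A_5$. Each of these groups has a cyclic subgroup of index dividing $12$, and its characters have order dividing $6$.

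Suppose that $\epsilon>0$. The valuation $\operatorname{mult}_0/|Z_j|$ is $G_j$-integral, so $|Z_j|\leq2/\epsilon$ by \eqref{eq: elc}. Characters of $G_j$ have order dividing $6|Z_j|$, so $f:=\prod g_{ij}^{N_j\lambda_j(\beta_i)}$ lies in $\Mm(G_j,N_j)$ for $j\gg0$. Let $H_j\subset G_j$ be the inertia group of $\nu_j$. It is cyclic, and $\nu_j$ has the same value group on the fixed fields of $H_j$ and $G_j$, so $\nu_j$ is $H_j$-integral. By Proposition \ref{prop: abelian} some multiple of $f$ is good for $\nu_j$. Hence so is $f$.

Suppose that $\epsilon=0$. Goodness is now unaffected by scaling the valuation, so integrality plays no role. The preimage of the cyclic subgroup above is an abelian subgroup $H_j\subset G_j$ of some index $k\mid12$. By Proposition \ref{prop: abelian}, each of the finitely many $G_j$-translates of $\nu_j$ has a good element in $\Mm(H_j,N_j/12)$. A general linear combination $f_0$ of these elements is good for all the translates. Then $\prod_{\tau\in G_j/H_j}(\tau f_0)^{12/k}$, taken over coset representatives, is good for $\nu_j$. It lies in $\Mm(G_j,N_j)$, because $f_0\,\omega^{-N_j/12}$ is $H_j$-invariant and the $g_{ij}$ are semi-invariant under $G_j$.
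\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm: main}]
Fix $j\gg0$ and drop it from the notation. The map $f\mapsto f\omega^{-N}$ identifies $\Mm(G,N)$ with the analytic stalk of $\Oo_X(-N(K_X+B'))$ at $x$. Take $X$ affine and choose finitely many algebraic sections generating this sheaf. They span a linear system $\mathfrak d$ without fixed components. They also generate the analytic stalk, so the minimum of any valuation on $\Mm(G,N)$ is attained by one of them. By Lemma \ref{lem: all groups}, for each $E$ over $x$ a general $D\in\mathfrak d$ satisfies
$$A(E,T_X,B'+\tfrac1ND)\geq\epsilon.$$
Take a log resolution of $(X,B')$ and $\mathfrak d$ on which the fiber over $x$ is a divisor. Choose $D$ general, so that this inequality holds for all components of the fiber, and put $B^+:=B'+\frac1ND$. By Bertini's theorem the coefficients of $B^+$ are at most $1$, and our resolution is a log resolution of $(X,B^+)$. Hence the smallest log discrepancy over $x$ is attained on a component of the fiber, and $(X\ni x,T_X,B^+)$ is $\epsilon$-lc. Since $N(K_X+B^+)\sim0$, this gives \eqref{eq: goal} in the last remaining case.
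\end{proof}

\end{document}
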